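# Rings and networks of icosahedra lie below the chains in a model glass former

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct low-energy structures for the Z1 and Z2 model glass formers and bound their energies directly from their coordinates. A 72-atom ring of six icosahedra lies below the published putative global minimum for both potentials, and for Z2 it also gives lower energies at 73 and 74 atoms. For Z2 only chains of icosahedra had been found in this size range. We further show that two-dimensional networks lie below the continuation of the chain series whenever there are at least 21 icosahedra, and that a three-dimensional network reaches −2.763 per atom, compared with −2.725 for the chains.

## I. Introduction

Isolated clusters reveal the local order that a liquid prefers, an idea that goes back to Frank [1]. For the Dzugutov glass former [2] this order is icosahedral, and with increasing size the icosahedra assemble into chains, then rings, then porous networks [3].

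Doye, Wales, Zetterling and Dzugutov [4] introduced two related potentials, Z1 and Z2, and used basin-hopping [5] to obtain putative global minima for up to 80 atoms. They reported that Z1 clusters change from chains to rings near 50 atoms, whereas Z2 clusters remain chains throughout. The most stable Z2 chains consist of 13-atom icosahedra, with successive units sharing opposite edges of a bridging tetrahedron. We call such a bridge a *link*. They cautioned that their larger structures might not be optimal, but we know of no later improvement to their energies.

Open crystals of icosahedra have been seen in finite-temperature simulations with potentials of this family [4,6]. Those observations do not settle whether chains are preferred at zero temperature and pressure.

Here we show that the published structures at 72–74 atoms for Z2, and at 72 atoms for Z1, are not global minima. We then give Z2 networks that lie below the chain series at large sizes. The building blocks and the preference for 120° angles between links come from Ref. [4]. Our contribution is to close these blocks into loops with little strain and to bound the resulting energies.

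All our results are upper bounds on the global minimum energy. We do not claim that the new structures are optimal; recent proofs of that kind concern Lennard-Jones clusters of six and seven atoms [7].

## II. Methods

The energy is $E=\sum_{i<j}V(r_{ij})$, with

$$V(r)=a\,\frac{e^{\alpha r}}{r^3}\cos(2k_Fr)+b\left(\frac{\sigma}{r}\right)^{n}+V_0 \tag{1}$$

for $r<r_c$ and $V=0$ otherwise. The parameters are as follows.

| | $a$ | $\alpha$ | $k_F$ | $b$ | $\sigma$ | $n$ | $r_c$ | $V_0$ |
|---|---|---|---|---|---|---|---|---|
| Z1 | 1.58 | −0.22 | 4.120 | 4.2×10⁸ | 0.331 | 18 | 2.64909 | 0.04682632 |
| Z2 | 1.04 | 0.33 | 4.139 | **4.2×10⁶** | 0.348 | 14.5 | 2.64488 | 0.13391543 |

The arXiv version of Ref. [4] prints $b=4.2\times10^7$ for Z2. This is a misprint, since it makes $V$ positive at the bond length. With $b=4.2\times10^6$ we recover three quantities given in that paper: the shift $V_0$, the well depth 0.74944 (one third of the trimer binding energy), and the icosahedron energy −32.957.

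We write $E_1(N)$ and $E_2(N)$ for the true global minimum energies of Z1 and Z2. The energy of any configuration is an upper bound on them, whether or not that configuration is stationary. We chose coordinates by adding approximate harmonic displacements to ideal icosahedra, but the bounds do not depend on how they were chosen.

No simulation or computer optimization was used. Symmetry reduces each energy to a short sum, and every term is listed below **in units of 10⁻⁴**. The terms were evaluated by hand, by interpolation in tables of Eq. (1), and each can be checked from the coordinates with a calculator. Each is accurate to $2\times10^{-4}$. Our bounds include this allowance for every interacting pair, always with the unfavourable sign.

As a reference for Z2 chains of $m$ icosahedra we use

$$E_{\rm ch}(m)=2.4647-35.4263\,m, \tag{2}$$

whose slope is −2.7251 per atom. This line reproduces the energies of Ref. [4] for $m=2,3,4,5$ to within $3\times10^{-4}$, and lies slightly below their value for $m=6$. For $m>6$ it is an extrapolation.

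## III. Results

### A. Isolated clusters

Table I summarizes the new energies.

**Table I.** New structures compared with the putative global minima of Ref. [4].

| Potential | $N$ | Ref. [4] | Sum of listed terms | Upper bound |
|---|---|---|---|---|
| Z1 | 72 | −196.722616 | −197.317 | **−197.15** |
| Z2 | 72 | −192.621016 | −194.535 | **−194.37** |
| Z2 | 73 | −195.425747 | −196.240 | **−196.07** |
| Z2 | 74 | −198.085004 | −198.558 | **−198.39** |

A link fixes the relative orientation of two icosahedra, so most short rings cannot close without considerable strain. The following ring closes exactly.

Let $\varphi$ be the golden ratio, and let icosahedron A have vertices at the cyclic permutations of $(\pm\varphi,\pm1,0)$. Link it along the $x$ axis to a second icosahedron B. The two edges of a link are perpendicular, so B is a translate of A turned through 90° about $x$. The twofold axis $(\varphi,-1/\varphi,1)$ of A therefore becomes the twofold axis

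$$\nu=(\varphi,-1,-1/\varphi)$$

of B, and B has a mirror plane normal to $\nu$.

Now let A share the face with outward normal $-(1,1,1)$ with its own mirror image. Because

$$\nu\cdot(1,1,1)=\varphi-1-1/\varphi=0,$$

the plane of this face is perpendicular to the mirror plane of B. The two reflections generate a group of order four, so repeated reflection closes the structure. The result is a $C_{2v}$ ring of two face-sharing 23-atom units and two single icosahedra. It has four links, and the two links on each single icosahedron meet at 108°.

Table II gives a slightly deformed version of this ring, with the axes turned so that the mirror planes are $x=0$ and $y=0$. Atoms 1–13 form A, with atom 1 at the centre and atoms 11–13 in the shared face. Atoms 14–22 and their images in $x=0$ form B, centred on atom 22. The linking tetrahedron is (2, 3, 14, 15).

The ring consists of all sign changes of $x$ and $y$ applied to atoms 1–22. Fourteen of these atoms have four images and eight have two, giving 72 atoms. We use the same coordinates for both potentials.

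**Table II.** Coordinates in units of 10⁻³. Atoms 23 and 24 are used only for $N=73$ and 74, and are not reflected.

| | $x$ | $y$ | $z$ | | $x$ | $y$ | $z$ |
|---|---|---|---|---|---|---|---|
| **1** | 2074 | 848 | 2 | **13** | 2543 | 0 | 488 |
| **2** | 1624 | 1699 | −483 | **14** | 912 | 2118 | 264 |
| **3** | 1026 | 1013 | 281 | **15** | 553 | 1436 | −629 |
| **4** | 1871 | 1715 | 639 | **16** | 943 | 2500 | −820 |
| **5** | 1295 | 615 | −768 | **17** | 581 | 3178 | 49 |
| **6** | 2708 | 1712 | −167 | **18** | 0 | 1420 | 379 |
| **7** | 2347 | 1031 | −1039 | **19** | 0 | 2506 | 793 |
| **8** | 1771 | 609 | 1040 | **20** | 0 | 2097 | −1361 |
| **9** | 2818 | 1034 | 772 | **21** | 0 | 3179 | −955 |
| **10** | 3111 | 605 | −270 | **22** | 0 | 2324 | −288 |
| **11** | 1405 | 0 | 170 | **23** | 0 | 3660 | 866 |
| **12** | 2241 | 0 | −659 | **24** | 0 | 4082 | −236 |

Let $j'$ and $j^\dagger$ be the images of atom $j$ under $y\to-y$ and $x\to-x$. Then

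$$r^2_{ij'}=r^2_{ij}+4y_iy_j,\qquad r^2_{ij^\dagger}=r^2_{ij}+4x_ix_j,$$

and both increments are added for a double reflection. These relations give all the separations. Table III lists one member of every symmetry class of pairs with $r^2<7.04$. The remaining pairs contribute nothing, because $r_c^2<7.02$ for both potentials.

**Table III.** Pair energies of the ring. The notation $i$: $j$…$k$ means atom $i$ paired with each of $j,\dots,k$ in turn. Row sums are in bold.

*Classes containing four pairs*

| Pairs | Z1 | Z2 |
|---|---|---|
| *Within A* | | |
| 1: 2…13 | −5579, −6438, −6365, −6910, −5950, −6245, −6721, −6037, −6511, −6302, −6096, −5910; **−75064** | −5863, −6840, −6754, −7415, −6278, −6616, −7177, −6377, −6925, −6681, −6445, −6234; **−79605** |
| 2: 3…13 | −5874, −6830, −6462, −6957, −6958, −1067, −1034, −1041, −944, −834, 964; **−37037** | −6294, −7378, −6974, −7489, −7492, −1540, −1483, −1495, −1323, −1129, 2556; **−40041** |
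| 3: 4…13 | −6730, −6758, −1066, −1059, −6938, −1041, 1134, −6060, −978, −957; **−30453** | −7271, −7302, −1539, −1526, −7483, −1495, 2916, −6403, −1383, −1347; **−32833** |
| 4: 5…13 | −1067, −6603, −1065, −6115, −6309, −1053, −968, 1077, −1011; **−23114** | −1539, −7131, −1537, −6576, −6800, −1511, −1366, 2796, −1441; **−25105** |
| 5: 6…13 | −1065, −6575, −1061, 1177, −1067, −6953, −6955, −1066; **−23565** | −1534, −7101, −1531, 3009, −1538, −7480, −7494, −1538; **−25207** |
| 6: 7…13 | −6563, −1066, −6572, −6057, 1053, −984, −979; **−21168** | −7087, −1537, −7097, −6509, 2745, −1394, −1386; **−22265** |
| 7: 8…13 | 1148, −1063, −6543, −1007, −6639, −1026; **−15130** | 2946, −1533, −7065, −1435, −7078, −1469; **−15634** |
| 8: 9…13 | −6617, −1065, −6936, −1055, −6955; **−22628** | −7147, −1537, −7453, −1519, −7483; **−25139** |
| 9: 10…13 | −6551, −1022, −1039, −6712; **−15324** | −7074, −1462, −1491, −7166; **−17193** |
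| 10: 11…13 | −1051, −6957, −6940; **−14948** | −1512, −7488, −7458; **−16458** |
| *Within B* | | |
| 14: 15…22, 15†, 16†, 17† | −6148, −6819, −6958, −6751, −6937, −1052, −1034, −5991, −1004, 1076, −993; **−42611** | −6614, −7366, −7493, −7294, −7454, −1515, −1483, −6325, −1429, 2793, −1410; **−45590** |
| 15: 16…22, 16†, 17† | −6827, −1061, −6818, −1052, −6958, −1039, −6541, −1001, 1096; **−30201** | −7374, −1530, −7365, −1515, −7493, −1492, −6961, −1425, 2836; **−32319** |
| 16: 17…22, 17† | −6641, −1061, −1060, −6655, −6419, −6437, −1067; **−29340** | −7174, −1529, −1528, −7189, −6925, −6838, −1540; **−32723** |
| 17: 18…22 | −1067, −6669, −1061, −6644, −6024; **−21465** | −1540, −7204, −1530, −7177, −6363; **−23814** |
| *Across the shared face* | | |
| 1: 2′…10′ | 5, 914, 0, −911, 1, 985, −821, 984, −750; **407** | 8, 2449, 0, −1266, 0, 2600, −1107, 2598, −982; **4300** |
| 2–5′, 3–5′, 3–8′, 4–8′, 5–7′, 5–8′ | 1082, −796, −892, 1058, −675, 1253; **1030** | 2727, −1015, −1201, 2668, −779, 3169; **5569** |
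| 10: 5′…9′; 8–9′ | 1267, 1084, −746, 1250, −734, −717; **1404** | 3197, 2733, −918, 3162, −896, −861; **6417** |
| *Across a link* | | |
| 1: 14, 15, 16, 18, 22 | 43, −69, 978, 1086, 128; **2166** | 387, 196, 2585, 2814, 318; **6300** |
| 2: 14…22, 15† | −6837, −6816, −6643, −1065, −1044, 1213, −1063, 1271, −106, 1146; **−19944** | −7320, −7294, −7082, −1535, −1501, 3085, −1531, 3205, 133, 2941; **−16899** |
| 3: 14…20, 22, 14†, 15† | −6791, −6762, −1024, 1227, −6736, −1067, 1218, −225, 1246, −1063; **−19977** | −7263, −7226, −1465, 3113, −7195, −1539, 3094, −70, 3154, −1533; **−16930** |
| 4: 14…19, 22 | −6684, −1017, −1048, −90, −1015, −96, 1039; **−8911** | −7132, −1453, −1502, 380, −1437, 368, 2715; **−8061** |
| 5: 14, 15, 16, 18, 20, 22, 15† | −1051, −6859, −992, −1026, 81, 1144, −194; **−8897** | −1513, −7348, −1394, −1460, 725, 2938, 171; **−7881** |
| 6: 14…17 | −1061, 1224, −67, 54; **150** | −1526, 3107, 427, 129; **2137** |
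| 7: 14, 15, 16, 20 | 1227, −1066, −32, 44; **173** | 3113, −1537, 497, 103; **2176** |
| 8: 14, 15, 18, 19 | −1042, 1235, 95, 30; **318** | −1490, 3130, 754, 67; **2461** |
| 11: 14, 15, 18, 15† | 1048, −1021, −366, 145; **−194** | 2733, −1459, −172, 363; **1465** |
| 9–14, 12–15 | 1274, 1211; **2485** | 3211, 3079; **6290** |
| *Non-adjacent icosahedra* | | |
| 5–15′, 3–18′, 3–5†, 3–11† | 1092, 1, 85, 3; **1181** | 2828, 0, 208, 4; **3040** |
| **Total, 189 classes** | **−450657** | **−443542** |

*Classes containing two pairs*

| Pairs | Z1 | Z2 |
|---|---|---|
| 11–12, 11–13, 12–13 | −6215, −6087, −5945; **−18247** | −6691, −6544, −6377; **−19612** |
| $i$–$i'$ for $i$ = 1, 3, 5, 7, 8, 9, 10 | 829, −203, −4212, 143, −4734, 201, −5065; **−13041** | 1708, 153, −4286, 852, −4926, 969, −5329; **−10859** |
| $i$–$i^\dagger$ for $i$ = 3, 5, 14…17 | 47, 59, −889, −6690, −1065, −6602; **−15140** | 657, 140, −1226, −7139, −1535, −7131; **−16234** |
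| 18: 19…22 | −6597, −1058, 1183, −6937; **−13409** | −7126, −1525, 3020, −7454; **−13085** |
| 19: 20…22; 20: 21, 22; 21–22 | 1124, −1065, −6413, −6726, −6431, −5925; **−25436** | 2895, −1536, −6810, −7267, −6831, −6250; **−25799** |
| **Total, 26 classes** | **−85273** | **−85589** |

The energies of the ring are therefore

$$\begin{aligned}\text{Z1:}\quad&4(-45.0657)+2(-8.5273)=-197.3174,\\ \text{Z2:}\quad&4(-44.3542)+2(-8.5589)=-194.5346.\end{aligned}$$

There are $4\times189+2\times26=808$ pairs, so the total allowance is 0.162. This gives the first two bounds in Table I.

Atoms 23 and 24 cap two adjacent outer faces of B. Their only non-zero Z2 interactions are the following.

- Atom 23 has energies −1529, 3215 and −7292 with atoms 14, 16 and 17, and the same with their † images. It has energies 3164, −7254, −1538 and −212 with atoms 18, 19, 21 and 22. The ten terms sum to −17052.
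- Atom 24 has energies 3113, −1277 and −7280 with atoms 14, 16 and 17, and the same with their † images. It has energies −1539, 3197, −7292, −57 and −6599 with atoms 19–23. The eleven terms sum to −23178.

Adding the two atoms in turn gives −196.2398 and −198.5576, with allowances below 0.166. This completes Table I. All four improvements would survive an unfavourable error of $5\times10^{-4}$ in every term.

The stability of the ring is easy to understand. From the Z2 energies in Ref. [4], its four separated units total −186.18 and an isolated link is worth −2.47. Four independent links would give −196.08, and the ring lies only about 1.5 higher. Most of this difference is repulsion between non-adjacent icosahedra, and it is well below the gain from the link that closes the ring.

The ring is also more stable than the chain magic numbers. It lies at least 0.6 below the line (2) evaluated at $m=72/13$, and its energy per atom is lower than that of every Z2 cluster in Ref. [4].

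### B. Extended networks

We now consider only Z2. A network has more links per icosahedron than a chain, but its loops must close. Ref. [4] notes that the twist of the links prevents a flat hexagon with 120° angles. We remove this obstruction by placing a centrosymmetric spacer icosahedron between three-way junctions.

The junction J consists of an atom at the origin and the twelve images of

$$(0.906,-0.554,0.210),\qquad(0.588,0.331,0.871)$$

under the group generated by a 120° rotation about $z$ and a half-turn about $x$. Its three link sites lie along $+x$ and the two rotated directions. We describe the link along $+x$; the other two follow by rotation.

Define $\mathbf e=(0,\cos\theta,-\sin\theta)$ and $\mathbf f=(0,\sin\theta,\cos\theta)$, with $\theta=20.8^\circ$. In $(x,e,f)$ components, rounded to four decimals, the vertices of J are

$$\begin{gathered}(0.9060,0.5925,0.0004),\quad(0.5880,0.0001,0.9318),\quad(0.0268,0.9179,0.5733),\\(-0.0073,0.9400,-0.5746),\quad(-0.5807,0.0120,0.9363),\quad(-0.9328,0.5491,-0.0161),\end{gathered}$$

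together with their images $(x,-e,-f)$. A linked neighbour is centred at $(D,0,0)$, with $D=2.555$, and is of one of two types.

- A spacer S has a central atom and vertices displaced from it by $(\pm0.909,0,\pm0.588)$, $(\pm0.588,\pm0.932,0)$ and $(0,\pm0.577,\pm0.931)$ in $(x,e,f)$ components.
- A second junction is a translate of $M$J, where $M(x,y,z)=(-x,-z,y)$. Since $M^2$ is a symmetry of J, this link is the same when viewed from either end.

Table IV lists all pairs within the cutoff for the two units and the two links.

**Table IV.** Z2 pair energies for the networks, given as $r^2$ (energy). The values of $r^2$ are rounded and serve to identify the pairs.

| | Multiplicity | Terms |
|---|---|---|
| J | 6 | 1.1719 (−6144), 1.2139 (−7012), 1.2857 (−7494), 1.3194 (−7382), 1.3213 (−7371), 1.3659 (−6957), 3.3833 (−1377), 3.4229 (−1453), 3.4530 (−1495), 3.5125 (−1537) |
| J | 3 | 1.2071 (−6904), 1.4041 (−6421), 3.4728 (−1515), 3.5072 (−1536), 4.6845 (2587), 4.8556 (2989) |
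| S | 8 | 1.2769 (−7491), 1.3174 (−7394), 1.3385 (−7242), 3.4554 (−1498), 3.4666 (−1509), 3.4896 (−1527) |
| S | 4 | 1.1720 (−6149), 1.1997 (−6773), 1.2144 (−7018) |
| S | 2 | 1.3317 (−7297), 1.3830 (−6736), 1.3830 (−6736), 3.3051 (−1153), 3.4670 (−1510), 3.4745 (−1516), 4.6881 (2598), 4.7988 (2877), 4.8575 (2993) |
| J–S | 2 | 1.2375 (−7294), 1.2410 (−7324), 1.2439 (−7348), 1.2449 (−7355), 3.0551 (213), 3.0702 (103), 3.4291 (−1463), 3.4497 (−1491), 3.4646 (−1507), 3.5854 (−1520), 3.5870 (−1519), 3.6174 (−1490), 3.6382 (−1463), 3.6387 (−1462), 4.0933 (100), 4.2019 (615), 4.2022 (616), 4.2283 (741), 4.7373 (2732), 4.7377 (2733), 4.8130 (2907), 4.9528 (3129), 4.9544 (3131), 4.9690 (3146), 5.0794 (3215), 5.1195 (3220), 6.6360 (220), 6.8244 (49) |
| J–J | 4 | 1.2408 (−7323), 1.2541 (−7416), 3.0702 (103), 3.4490 (−1490), 3.4752 (−1517), 3.6267 (−1478), 3.6380 (−1463), 4.0935 (101), 4.2282 (740), 4.7373 (2732), 4.8323 (2946), 4.9901 (3166), 5.0897 (3217), 6.6814 (168) |
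| Either link | 1 | 6.5280 (373) |

The sums for J, S, J–S and J–J are −32.1732, −32.6008, −2.8359 and −2.9683. Each unit has 78 pairs and each link has 57, so

$$E_{\rm J}\le-32.157,\quad E_{\rm S}\le-32.585,\quad E_{\rm JS}\le-2.824,\quad E_{\rm JJ}\le-2.956. \tag{3}$$

It remains to bound the interactions between unlinked icosahedra. Every atom lies within 1.103 of its centre, so icosahedra whose centres are at least $2D$ apart do not interact.

Two neighbours of the same junction are closer than this, at $\sqrt3D$, and lie on opposite sides of the plane bisecting their links. Each has two atoms at distances of about 1.27 and 1.32 from that plane, and all its other atoms are more than 1.5 from it. Hence only four pairs could be within the cutoff. One has $r^2\approx6.87$ and $0<V<0.003$, and the other three have $r^2>7.2$. These contacts add at most 0.009 per junction.

**Two dimensions.** Take a honeycomb with edge length $2D$. Put translates of J on one sublattice, translates of its inverse −J on the other, and a spacer at the midpoint of each edge. Inversion through a midpoint exchanges the two junctions and preserves the spacer, so every link has exactly the geometry of Table IV. Apart from linked pairs and neighbours of a common junction, all centres are at least $2D$ apart.

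A row of $h\ge2$ fused hexagons contains $4h+2$ junctions and $5h+1$ spacers, and has $2h+4\ge8$ unused link sites. Attach a further $k$ spacers at these sites, with $0\le k\le8$. The number of icosahedra is then $m=9h+3+k$, which takes every value from 21 upwards. Equation (3) gives

$$E\le-32.148(4h+2)-38.233(5h+1)-35.409k.$$

Subtracting Eq. (2), we obtain

$$E_2(13m)\le E_{\rm ch}(m)-0.92\left\lfloor\frac{m-3}{9}\right\rfloor+1.43\;<\;E_{\rm ch}(m)\qquad(m\ge21). \tag{4}$$

**Three dimensions.** Direct links between junctions allow a better packing, based on the ThSi₂ net [8]. Let $\ell=2\sqrt3D$, and take the lattice generated by $(0,\ell,0)$, $(0,0,\ell)$ and $(4D,\ell/2,\ell/2)$. In each cell place

$$\mathrm J\text{ at }(0,0,0),\quad M\mathrm J\text{ at }(D,0,0),\quad-M\mathrm J\text{ at }(2D,0,\ell/2),\quad-\mathrm J\text{ at }(3D,0,\ell/2).$$

Attach spacers to the first junction at $(-D/2,\pm\ell/4,0)$ and to the second at $(3D/2,0,\pm\ell/4)$.

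Each spacer again lies between two junctions related by inversion, so all J–S links are exact. The junctions and spacers form zigzags that run along $y$ and $z$ in alternate layers. The layers are joined by two direct links per cell. These are exact because $M$ maps J to $M$J and maps $-M$J to −J.

We check the remaining separations as follows.

- Within a zigzag, centres closer than $2D$ are either linked or attached to a common junction.
- Different zigzags in one layer are at least $\ell>2D$ apart.
- Between layers, an $x$ separation below $2D$ is either $D$ or $3D/2$. In the first case the transverse separation is zero, giving a link, or at least $\ell$. In the second it is $\ell/4$, giving neighbours of a common junction, or at least $3\ell/4$.

No other interactions therefore occur. The energy of the 104-atom cell is at most

$$4E_{\rm J}+4E_{\rm S}+8E_{\rm JS}+2E_{\rm JJ}+0.036\le-287.436.$$

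For given $N$, take the largest block of $L^3$ cells containing at most $N$ atoms, and place the remaining $O(L^2)$ atoms out of range. Cutting out the block breaks only $O(L^2)$ links. Since $287.436/104>2.763$,

$$E_2(N)\le-2.763\,N+O(N^{2/3}). \tag{5}$$

The chain series thus misses the true minimum by at least 0.037 per atom at large $N$, or about 0.5 per icosahedron.

## IV. Conclusions

The Z2 potential does not favour chains at all sizes up to 80 atoms. A ring of six icosahedra improves on the published 72-atom minimum by at least 1.74, more than twice the pair well depth. The same coordinates improve the Z1 minimum by at least 0.42, and capping the ring improves the Z2 minima at 73 and 74 atoms. Local minimization can only increase these margins.

At larger sizes, Eqs. (4) and (5) place two- and three-dimensional networks below the chain series. The sequence of chains, rings and networks known for the Dzugutov potential [3] therefore also appears among the lowest known Z2 structures.

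The bounds themselves are unconditional, but beyond 78 atoms the comparison with chains uses the extrapolation (2). We have not proved a lower bound for every conceivable chain, and we have not compared our network with the zero-temperature energy of the crystal in Ref. [6]. The true ground state, and the smallest size at which a ring becomes optimal, remain to be determined.

## References

1. F. C. Frank, Proc. R. Soc. London A **215**, 43 (1952).
2. M. Dzugutov, Phys. Rev. A **46**, R2984 (1992).
3. J. P. K. Doye, D. J. Wales and S. I. Simdyankin, Faraday Discuss. **118**, 159 (2001); arXiv:cond-mat/0011018.
4. J. P. K. Doye, D. J. Wales, F. H. M. Zetterling and M. Dzugutov, J. Chem. Phys. **118**, 2792 (2003); arXiv:cond-mat/0205374.
5. D. J. Wales and J. P. K. Doye, J. Phys. Chem. A **101**, 5111 (1997).
6. M. Elenius and M. Dzugutov, arXiv:0906.4947 (2009).
7. L. Shen, arXiv:2611.09925 (2026); X. Li, arXiv:2611.37098 (2026).
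8. A. F. Wells, *Three-Dimensional Nets and Polyhedra* (Wiley, New York, 1977).
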